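\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{MThm}{Theorem}
\renewcommand{\theMThm}{\Alph{MThm}}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dee}{\partial}
\newcommand{\inc}{\mathscr I}
\newcommand{\PP}{\mathscr P}
\numberwithin{equation}{section}

\begin{document}
\title[One equation for sums of CR and dual CR functions]{One equation for sums of CR and projective dual CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett and Grundmeier characterized sums of CR and projective dual CR functions on a strongly $\C$-convex hypersurface $S\subset\CP^n$ by overdetermined systems of tangential equations. We show that one scalar equation with smooth coefficients suffices, on all open subsets of $S$ at once. Its order is three for $n=2$ and two for $n>2$, and these orders are the least possible. With polynomial coefficients the least number of equations is two in every dimension, and we give an explicit second order pair for $n>2$. For the global problem on compact $S$ we give a single explicit equation.
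\end{abstract}

\maketitle

\section{Introduction}

Let $S\subset\CP^n$, $n\ge2$, be a smooth real hypersurface which is {\em strongly $\C$-convex}: near each of its points, some projective transformation makes it strongly convex. Compactness is not assumed. Locally we can choose affine coordinates in which
\begin{equation}\label{E:origin}
\text{$S\subset\C^n$, and every complex tangent hyperplane of $S$ avoids $0$.}
\end{equation}
The complex tangent hyperplane at $z\in S$ then has the form $\{\zeta:\zeta\cdot w(z)=1\}$, where $\zeta\cdot w=\sum\zeta_jw_j$. The {\em projective dual} CR structure is the one that makes $w_1,\dots,w_n$ CR. It does not depend on the affine coordinates \cite[\S6]{Bar}.

A smooth function is {\em decomposable} if it equals $f+g$ with $f$ CR and $g$ dual CR, both smooth. On an open set $U\subset S$ with $H^1(U,\C)=0$ this is equivalent to being locally decomposable (Corollary \ref{C:patch}).

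Under \eqref{E:origin}, the expressions
\begin{equation}\label{E:XT}
X_{jk}=z_k\frac{\dee}{\dee w_j}-z_j\frac{\dee}{\dee w_k},\qquad
T_{jk}=w_k\frac{\dee}{\dee z_j}-w_j\frac{\dee}{\dee z_k}
\end{equation}
define tangential vector fields on $S$ (see \S\ref{S:ABC}). For $n=2$ write $X=X_{12}$ and $T=T_{12}$. Barrett and Grundmeier \cite[Thms.\ A and B]{BG2} characterized decomposable functions on simply-connected $S$. For $n=2$ they use the two equations $XXTu=0=TTXu$. For $n>2$ they use a second order equation for each triple of distinct indices, under the added hypothesis that no $z_jw_j+z_kw_k$ vanishes.

The purpose of this paper is to determine how many equations are needed, and of what order. Put
\[
m=3\ \text{ if } n=2,\qquad m=2\ \text{ if } n>2.
\]
Let $\PP$ be the space of scalar linear differential operators on $S$, of order at most $m$ and with smooth coefficients, that annihilate all locally defined CR and dual CR functions. It is a Fr\'echet space under $C^\infty$ convergence of the coefficients on compact sets.

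\begin{MThm}\label{T:A}
Let $S\subset\CP^n$ be strongly $\C$-convex. There is a dense $G_\delta$ set of operators $P\in\PP$ such that, for every open $U\subset S$ and every smooth $u\colon U\to\C$, the following are equivalent:
\begin{enumerate}
\item[\upshape(a)] $u$ is locally decomposable;
\item[\upshape(b)] $Pu=0$.
\end{enumerate}
No non-zero operator of order less than $m$ belongs to $\PP$.
\end{MThm}

Thus both the number of equations and the order are optimal. The operator $P$ comes from a category argument and is not explicit. The next theorem shows that its coefficients cannot be polynomials in $z,w$, and that two explicit equations of that kind are enough.

For $n>2$ and $1\le j,k\le n-1$ let
\begin{equation}\label{E:M}
M_{jk}=-\Big(z_j+\sum_{\ell=1}^n w_\ell X_{j\ell}\Big)T_{kn}.
\end{equation}
List the $r=n(n-2)$ operators $M_{jk}$ ($j\ne k$) and $M_{jj}-M_{11}$ ($j>1$) as $D_1,\dots,D_r$, in any order with $D_1=M_{12}$, and set
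\[
R=\sum_{i=2}^{r}(z_2w_n-w_1)^{4(i-2)}\,w_n^{4(r-i)}\,D_i .
\]

\begin{MThm}\label{T:B}
Let $S$ be strongly $\C$-convex and satisfy \eqref{E:origin}.
\begin{enumerate}
\item[\upshape(a)] For $n>2$, a smooth function $u$ on an open subset of $S$ is locally decomposable if and only if $M_{12}u=0=Ru$.
\item[\upshape(b)] For $n\ge2$, let $P$ be an operator of any order that is holomorphic near a point of $S$, in the sense of \S\ref{S:ABC}. If $P$ annihilates all locally defined CR and dual CR functions, then $Pu=0$ has a local solution that is not locally decomposable.
\end{enumerate}
\end{MThm}

Part (b) covers polynomial coefficients, and also real-analytic coefficients when $S$ is real-analytic.

On a compact hypersurface one explicit equation solves the global problem. Let
\[
\Box=\sum_{j<k}T_{jk}X_{jk},\qquad \Box'=\sum_{j<k}X_{jk}T_{jk}.
\]

\begin{MThm}\label{T:C}
Let $S\subset\C^n$ be compact, connected and strongly $\C$-convex, and suppose that $S$ encloses $0$. A smooth function $u$ on $S$ is decomposable if and only if $\Box\Box'u=0$. For $n=2$ this is also equivalent to each one of the equations $XXTu=0$ and $TTXu=0$.
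\end{MThm}

For circular $S\subset\C^2$ the last assertion is due to Barrett and Grundmeier \cite[Thm.\ B]{BG1}.

In \S\ref{S:ABC} we put the problem into Heisenberg form and describe $\PP$. In \S\ref{S:quasi} we construct approximate solutions of the transposed equations, and in \S\ref{S:one} we use them to prove Theorem \ref{T:A}. Theorem \ref{T:B} is proved in \S\ref{S:two} and Theorem \ref{T:C} in \S\ref{S:cpt}. In \S\ref{S:plh} we compare the results with earlier work on pluriharmonic boundary values.

\section{Operators $A_j$, $B_j$ and $C$}\label{S:ABC}

The two CR structures have the same maximal complex subspaces $H_pS$. Let $H''$ and $H'$ be the bundles of $(0,1)$ vectors of the standard and the dual structure, respectively. By \cite[\S2]{BG2},
\[
HS\otimes\C=H'\oplus H''.
\]

Assume \eqref{E:origin}. The map $z\mapsto(z,w(z))$ identifies $S$ with a submanifold $\Gamma_S$ of
\[
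\inc=\{(z,w)\in\C^{2n}: z\cdot w=1\}.
\]
A complex tangent vector of $S$ that is killed by all $dz_j$ and $dw_j$ lies in $H''\cap H'=0$. So $\Gamma_S$ is totally real, of real dimension $2n-1=\dim_\C\inc$.

If $\zeta_1,\dots,\zeta_{2n-1}$ are local holomorphic coordinates on $\inc$, the $d\zeta_j$ therefore restrict to a complex coframe on $S$. The dual frame consists of commuting vector fields, which we again call $\dee/\dee\zeta_j$. In this way each holomorphic differential operator on an open subset of $\inc$ induces an operator on $S$, compatibly with composition and with restriction of functions. We call the induced operators {\em holomorphic}; the fields \eqref{E:XT} are examples. Every smooth function on $S$ has a Taylor series at $p$ in the variables $\zeta-\zeta(p)$. In particular, a holomorphic function that vanishes on an open piece of $\Gamma_S$ vanishes near that piece.

Where $w_n\ne0$ we use the coordinates
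\[
x_j=z_j,\qquad y_j=-w_j/w_n\quad(1\le j\le n-1),\qquad t=z_n,
\]
so that $w_n=1/(t-x\cdot y)$. An open subset of $S$ with such coordinates will be called a {\em chart}. Allowing projective changes of variable, charts cover every strongly $\C$-convex hypersurface. Put
\[
A_j=\frac{\dee}{\dee y_j},\qquad B_j=\frac{\dee}{\dee x_j}+y_j\frac{\dee}{\dee t},\qquad C=\frac{\dee}{\dee t}.
\]
The only non-zero brackets are given by $[A_j,B_k]=\delta_{jk}C$. The $A_j$ kill $z$ and span $H''$. The $B_j$ kill $y$ and $t-x\cdot y$, hence $w$, and they span $H'$. Testing on $x,y,t$ gives
\begin{equation}\label{E:AB}
A_j=-w_n\sum_\ell w_\ell X_{j\ell},\qquad B_k=w_n^{-1}T_{kn}.
\end{equation}
Since $\sum_\ell w_\ell X_{j\ell}w_n=-z_jw_n$, it follows that $A_jB_k=M_{jk}$.

For $n>2$, the operators $D_1,\dots,D_r$ of the introduction are thus the $A_jB_k$ ($j\neq k$) and the $A_jB_j-A_1B_1$ ($j>1$). For $n=2$ we drop the indices and set $r=2$, $D_1=AAB$, $D_2=BBA$.

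The following is a version of the criteria in \cite{BG2}. As there, the proof uses Lee's device of correcting a 1-form by a multiple of the contact form \cite{Lee}.

\begin{Prop}\label{P:local}
A smooth function $u$ on an open subset of a chart is locally decomposable if and only if $D_1u=\dots=D_ru=0$.
\end{Prop}

\begin{proof}
If $u=f+g$ then $A_jB_ku=\delta_{jk}Cf$. This proves necessity for $n>2$. For $n=2$ we have $AABu=CAf=0$ and $BBAu=B(AB-C)g=0$.

Conversely, suppose that all $D_iu$ vanish. Put $\lambda=A_1B_1u$, so that $A_jB_ku=\delta_{jk}\lambda$, and define a 1-form $\alpha$ by
\[
\alpha(A_j)=0,\qquad \alpha(B_j)=B_ju,\qquad\alpha(C)=\lambda.
\]
Then $d\alpha$ vanishes on $HS$, while
\[
d\alpha(A_j,C)=A_j\lambda,\qquad d\alpha(B_j,C)=B_j\lambda-CB_ju.
\]
For $n=2$ these two expressions are $AABu$ and $BBAu$. For $n>2$, choose $k\ne j$. Then $A_j\lambda=A_kA_jB_ku=0$ and
\[
B_j\lambda=A_kB_kB_ju=(B_kA_k+C)B_ju=CB_ju.
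\]
In both cases $\alpha$ is closed. A local primitive $f$ of $\alpha$ is CR, and $u-f$ is dual CR.
\end{proof}

\begin{Cor}\label{C:patch}
Let $U\subset S$ be open and let $u\in C^\infty(U)$ be locally decomposable on a dense open subset of $U$. Then $u$ is locally decomposable on $U$. If $H^1(U,\C)=0$, it is decomposable.
\end{Cor}

\begin{proof}
In each chart the $D_iu$ vanish by continuity. A function that is both CR and dual CR is killed by $A_j$, $B_j$ and $C$, so it is locally constant. Hence the differentials of the local CR summands patch to a closed 1-form, and any global primitive of this form is a global CR summand.
\end{proof}

\begin{Prop}\label{P:PP}
On a chart, the operators of order at most $m$ that annihilate all locally defined CR and dual CR functions are exactly the sums $\sum c_iD_i$ with smooth $c_i$. Such an operator is zero if its order is less than $m$.
\end{Prop}

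\begin{proof}
Fix $p$, with coordinates $(x^0,y^0,t^0)$. The fields $A_j,B_j,C$ keep their form in the coordinates $x-x^0$, $y-y^0$, $t-t^0-y^0\cdot(x-x^0)$. So we may assume that $p$ is the origin. Polynomials in $(x,t)$ are CR, and polynomials in $(y,t-x\cdot y)$ are dual CR.

For $n>2$, the 2-jets of these polynomials span the space generated by $x\cdot y$ and by all monomials of degree at most two other than the $x_jy_k$. Its codimension is $(n-1)^2-1=r$. For $n=2$, their 3-jets span the space generated by the ten monomials $x^at^b$ with $a+b\le3$ and by
\[
y,\quad y^2,\quad y^3,\quad xy,\quad yt-xy^2,\quad y^2t,\quad xyt,\quad yt^2 .
\]
Its codimension is $20-18=r$.

The $r$ functionals $u\mapsto D_iu(p)$ vanish on this space. They are independent because the principal symbols of the $D_i$ are independent at $p$. So they form a basis of its annihilator. The independence of the symbols also gives the smoothness of the $c_i$ and the last assertion.
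\end{proof}

\section{Quasimodes}\label{S:quasi}

Let $O\subset S$ be open. Consider families $(v_\tau)_{\tau\ge1}$ of smooth functions supported in a fixed compact subset of $O$. Such a family is {\em tempered} if each of its $C^k$ norms grows at most polynomially in $\tau$. It is {\em negligible} if each of these norms is $O(\tau^{-N})$ for every $N$. A {\em quasimode} in $O$ for an operator $L$ is a tempered family which is not negligible, but for which $(Lv_\tau)$ is negligible.

By interpolation of Sobolev norms, a tempered family whose $L^2$ norms decay faster than every power of $\tau$ is negligible. So for every quasimode there is an $N_0$ such that
\begin{equation}\label{E:lower}
\|v_\tau\|_{L^2}\ge\tau^{-N_0}\quad\text{along a sequence }\tau\to\infty.
\end{equation}

Let $P^t$ denote the transpose of $P$ with respect to a nowhere-vanishing smooth density, possibly complex. A change of density conjugates $P^t$ by a nowhere-vanishing function. Hence the existence of a quasimode for $P^t$ does not depend on the density.

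\begin{Prop}\label{P:dense}
For each non-empty open $O\subset S$, the operators $P\in\PP$ such that $P^t$ has a quasimode in $O$ are dense in $\PP$.
\end{Prop}

We use two classical results. The first is the construction behind H\"ormander's non-solvability theorem \cite[\S6.1]{Hor}; see also \cite[\S3]{DSZ}.

\begin{Lem}[H\"ormander]\label{L:Hor}
Let $L$ have smooth coefficients and principal symbol $\sigma(q,\xi)$ in real local coordinates $q$. Suppose that at some real $(p,\xi)$ with $\xi\neq0$ we have
\[
\sigma=0,\qquad \beta:=\Im\sum_j\bar{\frac{\dee\sigma}{\dee\xi_j}}\,\frac{\dee\sigma}{\dee q_j}\ne0.
\]
Then $L$ has a quasimode in every neighborhood of $p$.
\end{Lem}

We recall the form of this quasimode. Since $\beta$ is odd in $\xi$, one may assume $\beta<0$. Then $v_\tau\sim e^{i\tau\varphi}\sum\tau^{-j}a_j$, cut off near $p$. Here $\varphi(p)=0$, $d\varphi(p)=\xi$, $\Im\varphi\ge c|q-p|^2$ with $c>0$, and $a_0(p)=1$. The eikonal and transport equations are solved to infinite order at $p$.

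\begin{Lem}[Finsler, Calabi \cite{Cal}]\label{L:Cal}
If two real quadratic forms on $\R^d$, $d\ge3$, have no common zero other than $0$, then some real linear combination of them is positive definite.
\end{Lem}

\begin{proof}[Proof of Proposition \ref{P:dense}]
We may assume that $O$ is an oriented open subset of a chart. Fix $p\in O$ and $P\in\PP$. By Proposition \ref{P:PP} we can stay within $\PP$ while making small changes, supported in $O$, in the coefficients $c_i$.

\medskip
\noindent\boxed{\mathbf{n=2}}
Here $P=a\,AAB+b\,BBA$. Put $L=aA+bB$. After a small change in $a$ and $b$ we may assume that $a(p)\ne0$ and that $L,\bar L$ are independent at $p$. Shrink $O$ so that $a$ has no zeros in it.

Since $HS$ is a contact structure, $[\bar L,L](p)\notin H_pS\otimes\C$. Let $\xi\ne0$ be a real covector annihilating $H_pS$. At $(p,\xi)$ the symbol of $L$ vanishes, and $2i\beta=\xi([\bar L,L])\ne0$. By Lemma \ref{L:Hor}, $L$ has a quasimode $(v_\tau)$ in $O$.

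With respect to $dx\wedge dy\wedge dt$ we have $A^t=-A$ and $B^t=-B$. Also $BAAB=ABBA$, because $AB=BA+C$ commutes with $BA$. Therefore
\begin{align*}
P^t\left(a^{-1}Bv\right)&=-BAABv-ABB\left(a^{-1}b\,Bv\right)\\
&=-ABB\left(a^{-1}Lv\right).
\end{align*}
So $P^t(a^{-1}Bv_\tau)$ is negligible.

If $Bv_\tau$ were negligible, then $Av_\tau=a^{-1}(Lv_\tau-bBv_\tau)$ and $Cv_\tau=[A,B]v_\tau$ would be too. Then $dv_\tau$, and hence $v_\tau$, would be negligible, which is false. Thus $a^{-1}Bv_\tau$ is a quasimode for $P^t$.

\medskip
\noindent\boxed{\mathbf{n>2}}
Here $P=\sum a_{jk}A_jB_k$ with $\sum a_{jj}=0$. Up to sign, both $P$ and $P^t$ have principal symbol
\[
\sigma(\xi)=\sum a_{jk}\,\xi(A_j)\,\xi(B_k).
\]
We arrange the hypotheses of Lemma \ref{L:Hor} in three steps.

First we find a real zero of $\sigma$ at $p$. Choose a real contact form $\theta$ near $p$ for which the Levi metric $\gamma(V,V')=d\theta(V,JV')$ is positive definite on $H_pS$, and extend $\gamma$ bilinearly. Since $JA_j=-iA_j$,
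\[
\gamma(B_k,A_j)=i\theta([B_k,A_j])=-i\theta(C)\,\delta_{jk}.
\]
View $\sigma$ as a complex-valued quadratic form on the real dual of $H_pS$. Its $\gamma$-trace is $\sum a_{jk}\gamma(A_j,B_k)=0$. So no real combination of $\Re\sigma$ and $\Im\sigma$ is positive definite. As $2n-2\ge3$, Lemma \ref{L:Cal} gives a real $\xi\in T_p^*S$ with $\sigma(\xi)=0$ and $\xi|_{H_pS}\ne0$.

Define $\mu,\kappa\in\C^{n-1}$ by $\mu_j=\xi(A_j)$ and $\kappa_k=\xi(B_k)$. Both vectors are non-zero, because $\xi$ is real and each of $H'$, $H''$ spans $HS\otimes\C$ together with its conjugate.

Next we make the vector
\[
V=\frac{\dee\sigma}{\dee\xi}(p,\xi)=\sum a_{jk}(p)\left(\kappa_kA_j+\mu_jB_k\right)
\]
non-zero. The trace-free matrices $b$ with $\mu^tb\kappa=0$ form a space of dimension at least $(n-1)^2-2$. The matrices with $b\kappa=0$ and $\mu^tb=0$ form a space of the smaller dimension $(n-2)^2$. Choose $b$ in the first space but not in the second. If $V=0$, adding a small non-zero multiple of $b$ to $(a_{jk})$ near $p$ makes $V\ne0$ and preserves $\sigma(p,\xi)=0$.

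Finally we make $\beta\ne0$. The rank one matrix $\mu\kappa^t$ is not a multiple of the identity, so there is a trace-free matrix $c$ with $\mu^tc\kappa=1$. Choose $\psi\in C_c^\infty(O)$ with $\psi(p)=0$ and $\bar V\psi=i$. For real $\varepsilon$, adding $\varepsilon\psi c$ to $(a_{jk})$ changes neither $\sigma(p,\xi)$ nor $V$, and it adds $\varepsilon\Im(\bar V\psi)=\varepsilon$ to $\beta$. So $\beta\ne0$ for arbitrarily small $\varepsilon$, and Lemma \ref{L:Hor} applies to $P^t$.
\end{proof}

\section{The projective decomposition problem with one equation}\label{S:one}

The method here descends from Nirenberg's vector field with only constant solutions \cite{Nir} and from the genericity results of Jacobowitz and Treves \cite{JT}; see also \cite{HN}. In those works a perturbation removes all non-trivial solutions. Ours must keep every decomposable function while removing everything else.

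Let $O$ be a non-empty, relatively compact open subset of a chart, let $1\le i\le r$, and let $N$ be a positive integer. Denote by $\mathscr E(O,i,N)$ the set of $P\in\PP$ for which some $u\in C^\infty(O)$ satisfies
\begin{equation}\label{E:bad}
Pu=0,\qquad |u|\le N,\qquad \Re D_iu\ge1\qquad\text{on }O.
\end{equation}

\begin{Prop}\label{P:thin}
The set $\mathscr E(O,i,N)$ is nowhere dense in $\PP$.
\end{Prop}

\begin{proof}
We take integrals, norms and transposes with respect to a fixed positive density. Let $\mathscr U\subset\PP$ be open and non-empty. By Proposition \ref{P:dense} there is a $P_0\in\mathscr U$ such that $P_0^t$ has a quasimode $(v_\tau)$ in $O$. Put
\[
P_\tau=P_0+\tau^{-k}\,\bar{v_\tau}\,D_i\in\PP .
\]
A basic neighborhood of $P_0$ constrains only finitely many derivatives of the coefficients, and $(v_\tau)$ is tempered. So we can fix $k$ such that $P_\tau\in\mathscr U$ for all large $\tau$. By \eqref{E:lower} we can then fix such a $\tau$ with
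\[
N\|P_0^tv_\tau\|_{L^1}<\tau^{-k}\|v_\tau\|_{L^2}^2.
\]
For all $P$ in some neighborhood of $P_\tau$ we still have
\begin{equation}\label{E:gap}
N\|P_0^tv_\tau\|_{L^1}+N\|(P-P_\tau)^tv_\tau\|_{L^1}<\tau^{-k}\|v_\tau\|_{L^2}^2.
\end{equation}
If such a $P$ admitted a function $u$ as in \eqref{E:bad}, then
\[
0=\int v_\tau\,Pu=\int u\,P_0^tv_\tau+\int u\,(P-P_\tau)^tv_\tau+\tau^{-k}\int|v_\tau|^2D_iu .
\]
By \eqref{E:gap} the real part of the right side is positive, a contradiction. So $\mathscr U$ contains a non-empty open set disjoint from $\mathscr E(O,i,N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Cover $S$ by countably many charts. In each chart choose a countable base of relatively compact open sets $O$. By Proposition \ref{P:thin} and Baire's theorem, the operators lying outside the closures of all the sets $\mathscr E(O,i,N)$ form a dense $G_\delta$ subset of $\PP$.

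Let $P$ be one of them. By the definition of $\PP$, (a) implies (b). Suppose that $Pu=0$ on $U$ and that $u$ is not locally decomposable. By Proposition \ref{P:local}, $D_iu(p)\ne0$ for some $i$ and some $p\in U$ in one of our charts. Multiplying $u$ by a constant, we may assume $D_iu(p)=2$. Then \eqref{E:bad} holds for a small basic neighborhood $O$ of $p$ and a large $N$. This contradicts the choice of $P$.

The assertion about lower order is contained in Proposition \ref{P:PP}.
\end{proof}

\section{The projective decomposition problem with polynomial coefficients}\label{S:two}

Theorem \ref{T:B}(a) is reminiscent of Stafford's theorem that left ideals in a Weyl algebra have two generators \cite{Sta}. That theorem does not keep the order of the generators fixed, and we argue directly.

\begin{Lem}\label{L:formal}
Let $s=s_0+\xi+\eta$ with $s_0\in\C$. Suppose that $v_0,\dots,v_N\in\C[[\xi,\eta]]$ satisfy
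\[
\dee_\xi^2\dee_\eta^2v_i=0\quad(0\le i\le N),\qquad \sum_is^{4i}v_i=0.
\]
Then all $v_i$ vanish.
\end{Lem}

\begin{proof}
No $v_i$ contains a monomial divisible by $\xi^2\eta^2$, so we can write
\[
v_i=f_{i0}(\xi)+sf_{i1}(\xi)+g_{i0}(\eta)+sg_{i1}(\eta)
\]
with formal series $f_{i\ell},g_{i\ell}$. Put $F=\sum s^{4i+\ell}f_{i\ell}(\xi)$ and $G=\sum s^{4i+\ell}g_{i\ell}(\eta)$. Then $F$ is a polynomial in $\eta$ over $\C[[\xi]]$, and $G$ is a polynomial in $\xi$ over $\C[[\eta]]$. Since $F=-G$, both lie in $\C[\xi,\eta]$. The exponents $4i+\ell$ are distinct, so the $f_{i\ell}$ are the coefficients of $F$ in $\C[[\xi]][s]$. As $F\in\C[\xi][s]$, they are polynomials. The same holds for the $g_{i\ell}$, and hence for the $v_i$.

If some $v_i$ is non-zero, the first such one is divisible by $s^4$. Write it as $s^kh$ with $k\ge4$ and $h$ not divisible by $s$. Then
\[
\dee_\xi^2\dee_\eta^2(s^kh)\equiv k(k-1)(k-2)(k-3)\,s^{k-4}h\not\equiv0\pmod{s^{k-3}},
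\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}{\upshape(a)}]
The set $\{w_n\ne0\}$ is dense in $S$. By continuity and Corollary \ref{C:patch} it suffices to work there. Necessity follows from Proposition \ref{P:local}.

Suppose that $M_{12}u=0=Ru$, and put $s=x_2+y_1=z_2-w_1/w_n$. The two equations become
\[
A_1B_2u=0,\qquad\sum_{i=2}^rs^{4(i-2)}D_iu=0.
\]
The bracket relations give
\[
A_1^2B_2^2\,A_jB_k=(A_jB_2-2\delta_{j2}C)\,(B_kA_1+2\delta_{1k}C)\,A_1B_2 .
\]
Hence $A_1^2B_2^2D_iu=0$ for all $i$.

In the coordinates $(x,y,t-x_2y_2)$ we have $A_1=\dee/\dee y_1$ and $B_2=\dee/\dee x_2$. Take the Taylor series of $D_2u,\dots,D_ru$ at any point $p$ in these coordinates. Regard them as series in the remaining variables, with coefficients that are series in $\xi=y_1-y_1(p)$ and $\eta=x_2-x_2(p)$. Lemma \ref{L:formal}, applied to each coefficient, shows that they all vanish. So $D_iu(p)=0$ for every $i$, and Proposition \ref{P:local} applies.
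\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}{\upshape(b)}]
Work in a small chart. If $P=0$, take $u=x_1^2y_1$. Otherwise let $\nu$ be the order of $P$. By Proposition \ref{P:PP}, $\nu\ge m$. Since $\Gamma_S$ is a set of uniqueness for holomorphic functions, the principal symbol of $P$ is non-zero at some $p\in\Gamma_S$.

Apply the Cauchy--Kovalevskaya theorem in $\inc$, with arbitrary polynomial data on a non-characteristic hyperplane through $p$, and restrict the solutions to $\Gamma_S$. Their $k$-jets at $p$ form a space of dimension at least
\[
\sum_{j=0}^{\nu-1}\binom{k-j+2n-2}{2n-2}\sim\frac{\nu\,k^{2n-2}}{(2n-2)!}\qquad(k\to\infty).
\]
On the other hand, the Taylor series of a CR function involves only $(x,t)$, and that of a dual CR function only $(y,t-x\cdot y)$. So the $k$-jets of decomposable germs span a space of dimension at most $2\binom{k+n}{n}\sim2k^n/n!$.

For large $k$ the first dimension is the greater, because $2n-2>n$ when $n>2$, and $\nu\ge3$ when $n=2$. So some solution is not decomposable near $p$.
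\end{proof}

\section{Compact hypersurfaces}\label{S:cpt}

Let $S$ be as in Theorem \ref{T:C}, and let $\Omega\ni0$ be the bounded domain with boundary $S$. We quote the following facts from \cite[Ch.\ 2]{APS}.
\begin{itemize}
\item The domain $\Omega$ is $\C$-convex, and the complex tangent hyperplanes of $S$ do not meet it. In particular \eqref{E:origin} holds.
\item A $\C$-convex domain in $\C^n$ is homeomorphic to a ball, and it contains the polynomial hull of each of its compact subsets.
\end{itemize}
By Lefschetz duality, $H^1(S,\C)=0$. Applying these facts to slightly larger strongly $\C$-convex domains shows that $\bar\Omega$ is polynomially convex.

Let $\mathscr O$ be the space of restrictions to $S$ of polynomials in $z$ and $w$.

\begin{Prop}\label{P:approx}
The set $\Gamma_S$ is polynomially convex, and $\mathscr O$ is dense in $C(S)$.
\end{Prop}

\begin{proof}
Let $(a,b)$ lie in the polynomial hull of $\Gamma_S$. Then $a\in\bar\Omega$ and $a\cdot b=1$.

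For $\zeta\in\Omega$ the function $1-\zeta\cdot w$ has no zeros on $S$, and its reciprocal depends continuously on $\zeta$ in $C(S)$. So the set of $\zeta\in\Omega$ for which it is invertible in the uniform closure $\bar{\mathscr O}$ is both open and closed. This set contains $0$, so it is all of $\Omega$. Evaluation at $(a,b)$ is a character of $\bar{\mathscr O}$, and therefore $\zeta\cdot b\ne1$ for all $\zeta\in\Omega$.

Thus the hyperplane $\{\zeta:\zeta\cdot b=1\}$ passes through $a\in\bar\Omega$ and misses $\Omega$. This forces $a\in S$, and the hyperplane is the complex tangent hyperplane at $a$. So $b=w(a)$ and $(a,b)\in\Gamma_S$.

On a compact, polynomially convex, totally real submanifold, every continuous function is a uniform limit of polynomials, by \cite{HW} and the Oka--Weil theorem. This gives the second assertion.
\end{proof}

Let $E=\Box\Box'$, and let $\mathscr N\subset\mathscr O$ consist of the sums $f(z)+g(w)$ of polynomials.

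\begin{Lem}\label{L:harm}
The operators $\Box$ and $\Box'$ commute, $E$ annihilates all decomposable functions, and $\mathscr O=\mathscr N+E\mathscr O$.
\end{Lem}

\begin{proof}
Put $\Delta=\sum\dee^2/\dee z_j\dee w_j$. If the polynomial $h$ is homogeneous of bidegree $(a,b)$ in $(z,w)$, then \eqref{E:XT} gives
\[
\Box h=(z\cdot w)\Delta h-b(a+n-1)h,\qquad \Box'h=(z\cdot w)\Delta h-a(b+n-1)h.
\]
On $\inc$, every polynomial is a finite sum of bihomogeneous polynomials killed by $\Delta$. This is the usual decomposition into spherical harmonics \cite[Ch.\ 12]{Rud}, with $w$ in place of $\bar z$.

So the holomorphic operator $\Box\Box'-\Box'\Box$ kills all polynomials and must be zero. Since $\Box$ kills CR functions and $\Box'$ kills dual CR functions, $E$ kills both. Finally, $E$ multiplies a harmonic polynomial of bidegree $(a,b)$ by $ab(a+n-1)(b+n-1)$. This factor vanishes only when $ab=0$.
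\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Necessity of $Eu=0$ is part of Lemma \ref{L:harm}.

Let $\omega$ be the holomorphic volume form on $\inc$ determined by
\[
d(z\cdot w)\wedge\omega=dz_1\wedge\dots\wedge dz_n\wedge dw_1\wedge\dots\wedge dw_n.
\]
It restricts to a nowhere-vanishing form on $S$. Put $\langle u,v\rangle=\int_Suv\,\omega$. By Proposition \ref{P:approx}, a continuous function orthogonal to $\mathscr O$ is zero.

The fields \eqref{E:XT} are divergence-free in $\C^{2n}$ and annihilate $z\cdot w$, so they preserve $\omega$. By Stokes' theorem they are skew-symmetric for the pairing. Hence $\Box^t=\Box'$ and $E^t=E$.

Suppose that $Eu=0$, and fix $i$. By \eqref{E:AB}, for large $N$ the operator $D=w_n^ND_i$ is a sum of products of polynomials and of the fields \eqref{E:XT}. So $D$ is defined on all of $S$, $D\mathscr N=0$, and $D^t\mathscr O\subset\mathscr O$.

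Given $h\in\mathscr O$, use Lemma \ref{L:harm} to write $D^th=k+Ee$ with $k\in\mathscr N$ and $e\in\mathscr O$. For $k'\in\mathscr N$ and $e'\in\mathscr O$ we have
\[
\langle k,k'\rangle=\langle h,Dk'\rangle-\langle e,Ek'\rangle=0,\qquad \langle k,Ee'\rangle=\langle Ek,e'\rangle=0.
\]
Thus $k$ is orthogonal to $\mathscr O$, and so $k=0$. It follows that
\[
\langle h,Du\rangle=\langle Ee,u\rangle=\langle e,Eu\rangle=0.
\]
As $h$ was arbitrary, $Du=0$. So every $D_iu$ vanishes where $w_n\neq0$, and $u$ is decomposable by Proposition \ref{P:local} and Corollary \ref{C:patch}.

For $n=2$ we have $E=TXXT=XTTX$. So each of the equations $XXTu=0$ and $TTXu=0$ implies that $u$ is decomposable. Both are necessary by \cite[Thm.\ A]{BG2}.
\end{proof}

\begin{Remark}
For $n=2$ the explicit equation $XXTu=0$ has the least possible order. For $n>2$ and compact $S$ we have three characterizations: one second order equation with smooth coefficients, two second order equations with polynomial coefficients, and one fourth order equation with polynomial coefficients. We do not know whether one polynomial equation of order two or three can solve the global problem in these dimensions. $\lozenge$
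\end{Remark}

\section{Pluriharmonic boundary values}\label{S:plh}

On the unit sphere $w=\bar z$, and dual CR functions are conjugates of CR functions. A smooth function is then locally decomposable exactly when it extends locally to a pluriharmonic function on the inner side of the sphere \cite[\S2.3]{BG1}.

Bedford \cite{Bed} characterized global pluriharmonic boundary values by third order equations. Audibert \cite{Aud} gave local systems, of order three in general and of order two for $n>2$. Laville solved the global problem with a fourth order operator, and Nirenberg noticed that second order equations cannot work on $S^3$. (See \cite[\S2]{BG1} and \cite[\S18.3]{Rud} for these results.) Theorem \ref{T:C} carries the global theory from the sphere to all compact strongly $\C$-convex hypersurfaces, and Proposition \ref{P:PP} contains the projective form of Nirenberg's observation.

Theorems \ref{T:A} and \ref{T:B} shorten the local systems even on the sphere.

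\begin{Cor}
There is a scalar operator $P$ on $S^{2n-1}$, with smooth coefficients and of order $m$, such that a smooth function $u$ on an open subset of $S^{2n-1}$ is locally a pluriharmonic boundary value if and only if $Pu=0$. No operator of lower order and no single operator with real-analytic coefficients has this property. For $n>2$ the same functions are characterized by the two second order equations $M_{12}u=0=Ru$, with $w=\bar z$.
\end{Cor}

\end{document}
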